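\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\h{{\rm h}}
\def\v{{\rm v}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\dH{\dot H}
\def\buh{\bar u^{\rm h}}
\def\one{\mathbf 1}
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\let\p=\partial
\let\na=\nabla
\let\D=\Delta
\let\e=\varepsilon
\let\f=\frac
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\begin{document}

\title[Strong dissipation in one direction: a short proof]
{A short proof of global well-posedness for 3-D Navier-Stokes system with strong dissipation in one direction}
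\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paicu and Zhang proved that the 3-D Navier-Stokes system with large vertical viscosity has a global strong solution when the initial velocity is the sum of a slowly varying horizontal field and a field in a critical space, neither of them small. We give a short self-contained proof of their theorem, under weaker assumptions and with a single exponential constant. It rests on one fixed point argument in the space $L^4_t(L^\infty_\v(L^4_\h))$ and on the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible fluid in $\R^3$ whose horizontal and vertical viscosities may differ:
\begin{equation}\label{NS}
\begin{cases}
\p_t u+\dive(u\otimes u)-\nu_\h\D_\h u-\nu_\v\p_3^2u=-\na p\quad\hbox{in}\ \ \R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$, and $\D_\h\eqdefa\p_1^2+\p_2^2$. We assume throughout that $\nu_\v\geq\nu_\h>0$. Solutions are understood in the sense of distributions.

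\smallskip

For equal viscosities, global weak solutions go back to Leray \cite{Leray}, and global strong solutions with small data to Fujita and Kato \cite{FK}. The anisotropic critical space $B^{0,\f12}$ used below comes from Iftimie \cite{If} and Paicu \cite{Pa}. Large data also give global strong solutions when the flow is nearly two-dimensional. This happens in thin domains \cite{RS}, and for the slowly varying data of Chemin and Gallagher \cite{CG}. Chemin and Zhang \cite{CZ} simplified the treatment of such data by comparing $u$ with the solution of a 2-D Navier-Stokes system with vertical diffusion. Liu and Zhang \cite{LZ2} replaced slow variation by smallness of $\|\p_3u_0\|_{\dH^{-\f12,0}}$; see \cite{LPZ} for a related result with $\nu_\v=0$.

A large vertical viscosity is a second source of global regularity, as Liu and Zhang showed in \cite{LZ1}. Paicu and Zhang combined the two effects in the following theorem. The function spaces are defined in Section \ref{S3}.

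\begin{thm}[Theorem 1.2 of \cite{PZ}]\label{thmPZ}
{\sl Let $\delta\in]0,1[$, $\theta\in[0,1/2[$ and $\e>0$. Suppose that $v_0\in\cB^{\f12,0}\cap B^{0,\f12}$ is solenoidal, and that $\buh_0=(\bar u_0^1,\bar u_0^2)(x_\h,z)$ satisfies $\dive_\h\buh_0=0$,
$$
\buh_0\in H^1(\R^3)\cap L^\infty_\v(\dH^{-\delta}_\h\cap H^1_\h)\andf
\p_z^j\buh_0\in\dH^{-\f12,0}\cap\dH^{\f12,0}\quad\hbox{for}\ j=0,1,2.
$$
Put $\cA_0\eqdefa\|v_0\|_{\cB^{\f12,0}}\bigl(\|v_0\|_{B^{0,\f12}}+\|v_0\|_{\cB^{\f12,0}}\bigr)$. There are a universal constant $c_0>0$ and a constant $\cA_{\delta,\nu_\h}(\buh_0)>0$, determined by $\delta$, $\nu_\h$ and the above norms of $\buh_0$, with the following property. If
\begin{equation}\label{condPZ}
\Bigl(\cA_0^{\f12}\bigl(1+\cA_0^{\f12}\bigr)\bigl(\nu_\h^{-\f78}+\nu_\h^{\f18}\bigr)\nu_\v^{-\f18}
+\e^{1-\theta}\nu_\h^{-1+\f\theta2}\nu_\v^{-\f\theta2}\Bigr)\cA_{\delta,\nu_\h}(\buh_0)\leq c_0\nu_\h,
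\end{equation}
then \eqref{NS} with $u_0(x)=(\buh_0(x_\h,\e x_3),0)+v_0(x)$ has exactly one global solution such that
\begin{equation}\label{class}
u\in C_b(\R^+;B^{0,\f12})\andf\na u\in L^2(\R^+;B^{0,\f12}).
\end{equation}}
\end{thm}

The proof in \cite{PZ} is an energy method on vertical dyadic blocks. It uses Bony's decomposition in a product law and in four trilinear lemmas, Chemin-Lerner norms with three time weights, and estimates of two vertical derivatives of the 2-D profile. It also imports the main bound on this profile from Theorem 1.2 of \cite{CZ}. We give a proof that needs none of these tools, and that establishes the required bound on the profile along the way. Theorem \ref{thmPZ} will be a consequence of the following statement.

\begin{thm}\label{thmmain}
{\sl Let $\delta\in]0,1[$. Let $v_0\in\dH^{\f12,0}\cap B^{0,\f12}$ and $U_0=(U_0^1,U_0^2,0)\in H^1(\R^3)$ be solenoidal, with $\p_3U_0\in\dH^{-\f12,0}$ and
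\begin{equation}\label{defN}
N\eqdefa\nu_\h^{-1}\bigl(\|U_0\|_{L^\infty_\v(H^1_\h)}+\|U_0\|_{L^\infty_\v(\dH^{-\delta}_\h)}\bigr)<\infty.
\end{equation}
There are a universal constant $c>0$ and a constant $C_\delta>0$, depending only on $\delta$, such that if
\begin{equation}\label{cond}
\bigl(\|v_0\|_{\dH^{\f12,0}}+\|\p_3U_0\|_{\dH^{-\f12,0}}\bigr)\exp\bigl(C_\delta(N^4+N^6)\bigr)\leq c\,\nu_\h^{\f34}\nu_\v^{\f14},
\end{equation}
then \eqref{NS} with $u_0=U_0+v_0$ has exactly one global solution in the class \eqref{class}.}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] Our value of $\cA_{\delta,\nu_\h}(\buh_0)$ is given in \eqref{defA}. It is a single exponential in the size of $\buh_0$, whereas the value found in \cite{PZ} is a triple exponential. It equals $1$ when $\buh_0=0$.
\item[(2)] The proof of Theorem \ref{thmPZ} also covers $\theta=1/2$, and it never uses $\p_z^2\buh_0$. The norm of $v_0$ in $B^{0,\f12}$ does not enter \eqref{cond}.
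\end{itemize}
\end{rmk}

We close this section with some notation. We write $x=(x_\h,x_3)$, $\na_\h=(\p_1,\p_2)$ and $L^q_\v(\mathcal H_\h)=L^q(\R_{x_3};\mathcal H(\R^2_{x_\h}))$. The space $C_0(\R_\v;\mathcal H_\h)$ is the closed subspace of $L^\infty_\v(\mathcal H_\h)$ made of continuous functions of $x_3$ that tend to zero at infinity. We put $H^\infty=\bigcap_m H^m(\R^3)$. The letter $C$ and the sign $\lesssim$ stand for universal constants, and $C_\delta$ for constants depending only on $\delta$. In particular, none of them depends on the viscosities.

\section{Strategy of the proof and plan of the paper}\label{S2}

Replacing $u$ by $\nu_\h^{-1}u(t/\nu_\h,x)$, we reduce Theorem \ref{thmmain} to the case
$$
\nu_\h=1\andf\nu_\v=\mu\geq1,
$$
where $\mu$ is the ratio of the original viscosities. We keep this normalization until the proof of Theorem \ref{thmPZ}, and we set
$$
\D_\mu\eqdefa\D_\h+\mu\p_3^2,\quad S(t)\eqdefa e^{t\D_\mu}\andf v_L(t)\eqdefa S(t)v_0.
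$$
As in \cite{CZ,PZ}, we compare $u$ with the solution $U=(U^1,U^2,0)$ of
\begin{equation}\label{eqU}
\begin{cases}
\p_tU+\dive(U\otimes U)-\D_\mu U=-(\na_\h P,0),\\
\dive U=0,\\
U|_{t=0}=U_0,
\end{cases}
\end{equation}
where $P=\sum_{i,j=1}^2(-\D_\h)^{-1}\p_i\p_j(U^iU^j)$. This field solves \eqref{NS} up to the force $(0,0,\p_3P)$. The argument has three parts.

\smallskip

First, we measure $U$, $v_L$ and $u-U$ in the single norm $L^4_t(L^\infty_\v(L^4_\h))$. In this norm the nonlinear term is handled by H\"older's inequality, while $v_L$ and the effect of the force both carry a factor $\mu^{-\f14}$. Fixed points in space-time Lebesgue norms go back to Fabes, Jones and Rivi\`ere \cite{FJR}; see \cite{Phan} for mixed norms in space. Cutting the time axis in order to perturb a large solution is also a standard device, used for instance in \cite{GIP}.

Second, we bound $U$ uniformly in $\mu$. From \cite{CZ} we take the use of the maximum principle for horizontal energies, and the first, logarithmic, step of the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wi}. Both are reproved below. In \cite{CZ} this step is followed by a second splitting for the vorticity and by a Gronwall argument. We observe that the classical time-weighted combination of energy and enstrophy gives the one-line inequality \eqref{smoothing}, with which the logarithmic decay is already enough. The resulting bound is polynomial in the data.

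Third, we recover the Besov regularity afterwards, in the manner of the classical method of differences. A vertical translate of $u$ is again a solution, so its difference with $u$ solves a linear equation. One linear lemma then serves four purposes: the estimate of $\p_3U$, the construction of $u$, its regularity, and its uniqueness.

\smallskip

Section \ref{S3} contains the function spaces and the linear lemma. Section \ref{S4} contains the estimates of $v_L$ and $U$. The two theorems are proved in Section \ref{S5}.

\section{Basics on anisotropic spaces and the heat flow}\label{S3}

Let $\D_k^\h=\varphi(2^{-k}|D_\h|)$ and $\D_\ell^\v=\varphi(2^{-\ell}|D_3|)$ be the usual homogeneous dyadic blocks in the horizontal and vertical variables (see \cite{BCD}).

\begin{defi}
{\sl We put $\dH^{s,0}\eqdefa L^2_\v(\dH^s_\h)$. The spaces $B^{0,\f12}$ and $\cB^{\f12,0}$ consist of the distributions $a=\sum_{\ell\in\Z}\D_\ell^\v a$ with finite norm
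$$
\|a\|_{B^{0,\f12}}\eqdefa\sum_{\ell\in\Z}2^{\f\ell2}\|\D_\ell^\v a\|_{L^2}\andf
\|a\|_{\cB^{\f12,0}}\eqdefa\sum_{\ell\in\Z}\Bigl(\sum_{k\in\Z}2^k\|\D_k^\h\D_\ell^\v a\|_{L^2}^2\Bigr)^{\f12}
$$
respectively.}
\end{defi}

Bernstein's inequality and the triangle inequality give
\begin{equation}\label{embed}
H^1(\R^3)\hookrightarrow B^{0,\f12}\hookrightarrow C_0(\R_\v;L^2_\h)\andf\cB^{\f12,0}\hookrightarrow\dH^{\f12,0}.
\end{equation}
We shall also use the 2-D Sobolev inequality
\begin{equation}\label{sob}
\|a\|_{L^4(\R^2)}\lesssim\|a\|_{\dH^{\f12}(\R^2)}\lesssim\|a\|_{L^2(\R^2)}^{\f12}\|\na_\h a\|_{L^2(\R^2)}^{\f12},
\end{equation}
and the Hardy-Littlewood-Sobolev inequality: convolution with $|t|^{-\alpha}$ maps $L^m(\R)$ to $L^r(\R)$ if $1<m<r<\infty$ and $\f1r=\f1m+\alpha-1$.

\begin{defi}
{\sl We put $X\eqdefa L^4(\R^+;C_0(\R_\v;L^4_\h))$, and $Y_r\eqdefa L^r(\R^+;L^2_\v(L^4_\h))$ for $r=2,4$.}
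\end{defi}

Let $\PP$ be the Leray projector of $\R^3$. Let $\PP_\h$ be the Leray projector of $\R^2$, acting on horizontal fields at fixed $x_3$. On $L^2$ one has
\begin{equation}\label{oseen}
\PP S(t)=S(t)+\int_0^\infty\na\dive e^{\sigma\D}S(t)\,d\sigma,
\end{equation}
and this formula defines $\PP S(t)$ on the other spaces that we use.

\begin{lem}\label{lemker}
{\sl Let $\Pi\in\{\PP,\PP_\h\}$, $k\in\{0,1\}$ and $2\leq p\leq q\leq\infty$. Then
\begin{equation}\label{ker}
\|\na^k\Pi S(t)f\|_{L^q_\v(L^4_\h)}\lesssim t^{-\f k2-\f14}(\mu t)^{-\f12\left(\f1p-\f1q\right)}\|f\|_{L^p_\v(L^2_\h)}.
\end{equation}}
\end{lem}

\begin{proof}
The kernel of $e^{\sigma\D}S(t)$ is the product of the horizontal heat kernel at time $t+\sigma$ and the vertical heat kernel at time $\mu t+\sigma$. Since $\mu t+\sigma\geq\max(t+\sigma,\mu t)$, Young's inequality in each variable gives, for $0\leq j\leq3$,
$$
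\|\na^je^{\sigma\D}S(t)f\|_{L^q_\v(L^4_\h)}\lesssim(t+\sigma)^{-\f j2-\f14}(\mu t)^{-\f12\left(\f1p-\f1q\right)}\|f\|_{L^p_\v(L^2_\h)}.
$$
As $\PP_\h$ is bounded on $L^2_\h$, the case $\sigma=0$, $j=k$ settles $\Pi=\PP_\h$. For $\Pi=\PP$, we also integrate the case $j=k+2$ in $\sigma$ and use \eqref{oseen}.
\end{proof}

By density of test functions, \eqref{ker} remains true when $L^\infty_\v$ is replaced by $C_0$. We define
$$
Q(a,b)(t)\eqdefa-\int_0^t\PP S(t-s)\dive(a\otimes b)(s)\,ds,
$$
and we define $Q_\h$ in the same way with $\PP_\h$ in place of $\PP$. If $a\in X$ and $w\in L^r_t(L^q_\v(L^4_\h))$, then $a\otimes w\in L^m_t(L^q_\v(L^2_\h))$ with $\f1m=\f14+\f1r$. So \eqref{ker} with $k=1$, $p=q$, and the Hardy-Littlewood-Sobolev inequality with $\alpha=\f34$, give a universal constant $C_*$ such that
\begin{equation}\label{bil}
\|Q(a,w)\|_Z+\|Q(w,a)\|_Z\leq C_*\|a\|_X\|w\|_Z\quad\hbox{for}\ Z\in\{X,Y_2,Y_4\}.
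\end{equation}
The same bound holds for $Q_\h$.

\begin{lem}\label{lemlin}
{\sl Let $a,b\in X$, $Z\in\{X,Y_2,Y_4\}$ and $Lw\eqdefa Q(a,w)+Q(w,b)$. Then $I-L$ is invertible on $Z$, and
\begin{equation}\label{inv}
\|(I-L)^{-1}g\|_Z\leq4\exp\bigl(C\|a\|_X^4+C\|b\|_X^4\bigr)\|g\|_Z.
\end{equation}
If $g$ belongs to two of these spaces, $(I-L)^{-1}g$ is the same function in both. All this remains true for $Q_\h$, and on $[0,T]$ in place of $\R^+$.}
\end{lem}

\begin{proof}
Cut the time axis into $n\leq1+C\|a\|_X^4+C\|b\|_X^4$ consecutive intervals, whose indicator functions $\one_1,\dots,\one_n$ satisfy $\|\one_ja\|_X+\|\one_jb\|_X\leq1/(4C_*)$. Since $Lw(t)$ depends only on earlier times, \eqref{bil} gives
$$
\|\one_kLw\|_Z\leq\sum_{j\leq k}\bigl\|Q(\one_ja,\one_jw)+Q(\one_jw,\one_jb)\bigr\|_Z\leq\f14\sum_{j\leq k}\|\one_jw\|_Z.
$$
Hence the norm $\|w\|'\eqdefa\sum_{j=1}^n2^{-j}\|\one_jw\|_Z$ satisfies
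$$
\|Lw\|'\leq\f12\|w\|'\andf2^{-n}\|w\|_Z\leq\|w\|'\leq\|w\|_Z.
$$
So the inverse is the series $\sum_{i\geq0}L^i$, whose terms do not depend on $Z$, and its norm is at most $2^{n+1}$.
\end{proof}

We finally check that, in the class \eqref{class}, the system is equivalent to its integral form.

\begin{lem}\label{lemmild}
{\sl Let $u$ satisfy \eqref{class}, with $u(0)=u_0$ solenoidal. Then $u\in X$, and $u$ solves \eqref{NS} if and only if
\begin{equation}\label{mild}
u=S(t)u_0+Q(u,u).
\end{equation}}
\end{lem}

\begin{proof}
We have $u\in X$ by \eqref{embed} and \eqref{sob}. Let $\tilde u$ be the right-hand side of \eqref{mild}. By \eqref{oseen}, $\tilde u$ is solenoidal and $\curl\tilde u$ is the tempered solution of
$$
\p_t\Omega-\D_\mu\Omega=-\curl\dive(u\otimes u),\qquad\Omega|_{t=0}=\curl u_0.
$$
This is the curl of the momentum equation, so $u=\tilde u$ implies \eqref{NS}. Conversely, \eqref{NS} implies $\curl u=\curl\tilde u$ by uniqueness for the heat equation. For almost every $t$, the field $u-\tilde u$ is then harmonic and lies in $L^\infty_\v(L^4_\h)$, so it vanishes.
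\end{proof}

\section{The {\it a priori} estimates of $v_L$ and $U$}\label{S4}

The first inequality below shows that $v_L$ is small in $X$ when $\mu$ is large.

\begin{prop}\label{propheat}
{\sl For $g(t)=S(t)f$, one has
$$
\|g\|_X\lesssim\mu^{-\f14}\|f\|_{\dH^{\f12,0}},\quad\|g\|_{Y_4}\lesssim\|f\|_{L^2}\andf\|g\|_{Y_2}\lesssim\|f\|_{\dH^{-\f12,0}}.
$$}
\end{prop}

\begin{proof}
For a Hilbert space $\mathcal H$, we have $\|g\|_{L^\infty_\v(\mathcal H)}^2\leq2\|g\|_{L^2_\v(\mathcal H)}\|\p_3g\|_{L^2_\v(\mathcal H)}$, and $g\in C_0(\R_\v;\mathcal H)$ if both norms on the right are finite. Together with \eqref{sob}, this gives
\begin{gather*}
\|g\|_{L^\infty_\v(L^4_\h)}^4\lesssim\|g\|_{\dH^{\f12,0}}^2\|\p_3g\|_{\dH^{\f12,0}}^2,\qquad
\|g\|_{L^2_\v(L^4_\h)}^4\lesssim\|g\|_{L^2}^2\|\na_\h g\|_{L^2}^2,\\
\|g\|_{L^2_\v(L^4_\h)}^2\lesssim\|\na_\h g\|_{\dH^{-\f12,0}}^2.
\end{gather*}
We integrate in time and use, for $s=\f12,0,-\f12$ respectively, the energy identity
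$$
\|g(t)\|_{\dH^{s,0}}^2+2\int_0^t\bigl(\|\na_\h g\|_{\dH^{s,0}}^2+\mu\|\p_3g\|_{\dH^{s,0}}^2\bigr)\,dt'=\|f\|_{\dH^{s,0}}^2.
$$
This proves the three bounds.
\end{proof}

\begin{prop}\label{propU}
{\sl Let $U_0$ be as in Theorem \ref{thmmain}, and suppose that $U_0\in H^\infty$. Then \eqref{eqU} has a solution $U\in C^\infty([0,\infty[;H^\infty)$, and
\begin{equation}\label{boundU}
\|U\|_X^4\leq C_\delta(N^4+N^6).
\end{equation}}
\end{prop}

\begin{proof}
{\it Step 1. Global existence.} The integral form of \eqref{eqU} is
\begin{equation}\label{mildU}
U=S(t)U_0+Q_\h(U,U).
\end{equation}
For $m\geq2$, the projector $\PP_\h$ is bounded on $H^m$ and $\|U\otimes U\|_{H^m}\leq C_m\|U\|_{L^\infty}\|U\|_{H^m}$. So Picard iteration gives a local solution in $H^\infty$. It satisfies $\f d{dt}\|U\|_{H^m}^2\leq C_m\|U\|_{L^\infty}^2\|U\|_{H^m}^2$, and hence persists as long as $\|U\|_{L^\infty}$ stays bounded. The vorticity $\omega\eqdefa\p_1U^2-\p_2U^1$ solves
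\begin{equation}\label{vort}
\p_t\omega+U\cdot\na\omega-\D_\mu\omega=0.
\end{equation}
Let $\cL\eqdefa\p_t-\mu\p_3^2$, and set
$$
E(t,x_3)\eqdefa\|U(t,\cdot,x_3)\|_{L^2_\h}^2\andf D(t,x_3)\eqdefa\|\omega(t,\cdot,x_3)\|_{L^2_\h}^2=\|\na_\h U(t,\cdot,x_3)\|_{L^2_\h}^2.
$$
We write $E^*(t)$ and $D^*(t)$ for their suprema in $x_3$. We multiply \eqref{eqU} by $U$ and \eqref{vort} by $\omega$, and integrate in $x_\h$ only. The transport and pressure terms vanish because $U^3=0$ and $\dive_\h U=0$. Since $-2a\cdot\p_3^2a\geq-\p_3^2|a|^2$, we get
\begin{equation}\label{slices}
\cL E+2D\leq0\andf\cL D\leq0.
\end{equation}
Both $E$ and $D$ are smooth and tend to zero as $|x_3|\to\infty$, locally uniformly in $t$. The maximum principle for $\cL$ thus gives $E^*(t)\leq N^2$ and $D^*(t)\leq N^2$. Applied to \eqref{vort}, it gives $\|\omega(t)\|_{L^\infty}\leq\|\omega(0)\|_{L^\infty}$. By the 2-D inequality $\|U\|_{L^\infty_\h}^2\lesssim\|U\|_{L^2_\h}\|\omega\|_{L^\infty_\h}$ for solenoidal fields, $U$ stays bounded. So it is global.

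\smallskip

{\it Step 2. Smoothing.} By \eqref{slices}, $\cL\bigl(E+2(t-s)D\bigr)\leq0$ for $t\geq s$. The maximum principle gives $2(t-s)D^*(t)\leq E^*(s)$, and in particular
\begin{equation}\label{smoothing}
tD^*(t)\leq E^*(t/2).
\end{equation}

{\it Step 3. Logarithmic decay.} Let $J_\rho$ be the projector onto the horizontal frequencies $|\xi_\h|\leq\rho$. It commutes with $S(t)$ and $\PP_\h$, which have norm at most one on $L^\infty_\v(L^2_\h)$. Only horizontal derivatives occur in $\dive(U\otimes U)$, so
$$
\|J_\rho\dive(U\otimes U)\|_{L^2_\h}\lesssim\rho^2\|U\otimes U\|_{L^1_\h}\lesssim\rho^2N^2.
$$
Hence \eqref{mildU} gives $\|J_\rho U(t)\|_{L^\infty_\v(L^2_\h)}\lesssim\rho^\delta N+\rho^2tN^2$. By Plancherel's theorem, $D\geq\rho^2\bigl(E-\|J_\rho U\|_{L^2_\h}^2\bigr)$. So \eqref{slices} implies, for every $\rho>0$,
$$
\cL E+2\rho^2E\leq C\rho^2\bigl(\rho^{2\delta}N^2+\rho^4t^2N^4\bigr).
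$$
Let $\lambda(t)\eqdefa\log(e+t)$, and at time $t$ choose $2\rho^2=3\lambda'/\lambda$. Then $\lambda^2\rho^{2\delta}\leq C_\delta$ and $\lambda\rho^2t\leq\f32$, so that
$$
\cL(\lambda^3E)=\lambda^3(\cL E+2\rho^2E)\leq C\lambda'\lambda^2\bigl(\rho^{2\delta}N^2+\rho^4t^2N^4\bigr)\leq C_\delta(N^2+N^4)\lambda'.
$$
The maximum principle gives $\lambda^3E^*\leq N^2+C_\delta(N^2+N^4)\lambda$, and therefore
\begin{equation}\label{decay}
E^*(t)\leq C_\delta(N^2+N^4)\log^{-2}(e+t).
\end{equation}

Finally, \eqref{sob}, \eqref{smoothing} and \eqref{decay} yield
$$
\|U\|_X^4\lesssim\int_0^\infty E^*D^*\,dt\leq N^2\Bigl(N^2+\int_1^\infty E^*(t/2)\,\f{dt}t\Bigr)\leq C_\delta(N^4+N^6),
$$
which is \eqref{boundU}.
\end{proof}

\begin{col}\label{colF}
{\sl Under the same assumptions, $U=S(t)U_0+Q(U,U)+F$ with
$$
\|F\|_X\lesssim\mu^{-\f14}\|\p_3U_0\|_{\dH^{-\f12,0}}\exp\bigl(C\|U\|_X^4\bigr).
$$}
\end{col}

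\begin{proof}
The right-hand side of \eqref{eqU} is $-\na P+(0,0,\p_3P)$. Applying $\PP$, we obtain the stated identity with
$$
F(t)=\int_0^t\PP S(t-s)(0,0,\p_3P)(s)\,ds.
$$
We use \eqref{ker} with $k=0$, $p=2$, $q=\infty$, then the Hardy-Littlewood-Sobolev inequality with $\alpha=\f12$, and then the formula for $P$. This gives
$$
\|F\|_X\lesssim\mu^{-\f14}\|\p_3P\|_{L^{\f43}(\R^+;L^2)}\lesssim\mu^{-\f14}\|U\|_X\|\p_3U\|_{Y_2}.
$$
Differentiating \eqref{mildU}, we find
$$
\p_3U=S(t)\p_3U_0+Q_\h(U,\p_3U)+Q_\h(\p_3U,U).
$$
On each interval $[0,T]$, the smooth field $\p_3U$ has finite $Y_2$ norm. Lemma \ref{lemlin} and Proposition \ref{propheat} therefore give, as $T\to\infty$,
$$
\|\p_3U\|_{Y_2}\lesssim\|\p_3U_0\|_{\dH^{-\f12,0}}\exp\bigl(C\|U\|_X^4\bigr).
$$
The remaining factor $\|U\|_X$ is absorbed into the exponential.
\end{proof}

\section{The proof of Theorems \ref{thmmain} and \ref{thmPZ}}\label{S5}

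\begin{proof}[Proof of Theorem \ref{thmmain}]
We may assume that $U_0\in H^\infty$. Indeed, convolution of $U_0$ with a nonnegative mollifier increases neither $N$ nor $\|\p_3U_0\|_{\dH^{-\f12,0}}$. The error is solenoidal and arbitrarily small in $H^1(\R^3)\hookrightarrow\dH^{\f12,0}\cap B^{0,\f12}$. Adding it to $v_0$ leaves $u_0$ unchanged, and \eqref{cond} still holds with $2c$ in place of $c$. Note also that $u_0\in B^{0,\f12}$ by \eqref{embed}.

\smallskip

{\it Step 1. Existence in $X$.} Let $Lw=Q(U,w)+Q(w,U)$. By Corollary \ref{colF}, $u=U+R$ solves \eqref{mild} if and only if
\begin{equation}\label{eqR}
R=(I-L)^{-1}\bigl(v_L-F+Q(R,R)\bigr).
\end{equation}
Let $K$ be the norm of $(I-L)^{-1}$ on $X$, and let $\eta\eqdefa\|v_L-F\|_X$. Lemma \ref{lemlin}, Proposition \ref{propheat} and Corollary \ref{colF} give
$$
K^2\eta\lesssim\mu^{-\f14}\bigl(\|v_0\|_{\dH^{\f12,0}}+\|\p_3U_0\|_{\dH^{-\f12,0}}\bigr)\exp\bigl(C\|U\|_X^4\bigr).
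$$
In view of \eqref{boundU}, condition \eqref{cond} implies $8C_*K^2\eta\leq1$ if $C_\delta$ is large and $c$ is small. By \eqref{bil}, the right-hand side of \eqref{eqR} is then a contraction of the closed ball of radius $2K\eta$ in $X$. Its fixed point gives a solution $u\in X$ of \eqref{mild}.

\smallskip

{\it Step 2. Regularity.} For $y\in\R$, let $\tau_ya\eqdefa a(x_\h,x_3+y)$. The field $w_0\eqdefa\tau_yu_0-u_0$ satisfies
\begin{equation}\label{diff0}
\|w_0\|_{L^2}\lesssim\sum_{j\in\Z}\min\bigl(1,2^j|y|\bigr)\|\D_j^\v u_0\|_{L^2}<\infty.
\end{equation}
Since \eqref{mild} is invariant under translations, $w\eqdefa\tau_yu-u\in X$ solves
$$
w=S(t)w_0+Q(\tau_yu,w)+Q(w,u).
$$
This identity shows that $S(t)w_0\in X$, and Proposition \ref{propheat} shows that $S(t)w_0\in Y_4$. So Lemma \ref{lemlin} gives $w\in Y_4$, and
\begin{equation}\label{diff1}
\|\tau_y(u\otimes u)-u\otimes u\|_{L^2(\R^+\times\R^3)}\leq2\|u\|_X\|w\|_{Y_4}\leq M\|w_0\|_{L^2},
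\end{equation}
where $M$ depends only on $\|u\|_X$.

There is a Schwartz function $\psi$ on $\R$, with zero integral, such that
$$
\D_\ell^\v a=\int_\R2^\ell\psi(2^\ell y)(\tau_ya-a)\,dy.
$$
Hence \eqref{diff0} and \eqref{diff1} imply
$$
\|\D_\ell^\v(u\otimes u)\|_{L^2(\R^+\times\R^3)}\lesssim M\sum_{j\in\Z}\min\bigl(1,2^{j-\ell}\bigr)\|\D_j^\v u_0\|_{L^2}.
$$
By \eqref{mild}, $\D_\ell^\v u$ solves the heat equation for $\D_\mu$ with datum $\D_\ell^\v u_0$ and source $-\PP\dive\D_\ell^\v(u\otimes u)$. Since $\mu\geq1$, the energy estimate for this equation gives $\D_\ell^\v u\in C_b(\R^+;L^2)$ and
$$
\|\D_\ell^\v u\|_{L^\infty(\R^+;L^2)}+\|\na\D_\ell^\v u\|_{L^2(\R^+;L^2)}\lesssim(1+M)\sum_{j\in\Z}\min\bigl(1,2^{j-\ell}\bigr)\|\D_j^\v u_0\|_{L^2}.
$$
As $\sum_\ell2^{\f\ell2}\min(1,2^{j-\ell})\lesssim2^{\f j2}$, it follows that
$$
\sum_{\ell\in\Z}2^{\f\ell2}\bigl(\|\D_\ell^\v u\|_{L^\infty(\R^+;L^2)}+\|\na\D_\ell^\v u\|_{L^2(\R^+;L^2)}\bigr)\lesssim(1+M)\|u_0\|_{B^{0,\f12}}.
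$$
Thus $\sum_\ell\D_\ell^\v u$ converges in the norms of \eqref{class}, and it equals $u_0$ at $t=0$. Its sum is $u$, because $u(t)\in C_0(\R_\v;L^4_\h)$ for almost every $t$. So $u$ satisfies \eqref{class}, and it solves \eqref{NS} by Lemma \ref{lemmild}.

\smallskip

{\it Step 3. Uniqueness.} By Lemma \ref{lemmild}, any solution $\tilde u$ in the class \eqref{class} lies in $X$ and satisfies \eqref{mild}. So $w=\tilde u-u$ solves $w=Q(\tilde u,w)+Q(w,u)$, and Lemma \ref{lemlin} gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPZ}]
We return to a general $\nu_\h$, with $\mu=\nu_\v/\nu_\h\geq1$, and take $U_0(x)=(\buh_0(x_\h,\e x_3),0)$. The number $N$ in \eqref{defN} does not depend on $\e$, and
$$
\|\p_3U_0\|_{\dH^{-\f12,0}}=\e^{\f12}m\with m\eqdefa\|\p_z\buh_0\|_{\dH^{-\f12,0}}.
$$
With the constant $C_\delta$ of Theorem \ref{thmmain}, we define
\begin{equation}\label{defA}
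\cA=\cA_{\delta,\nu_\h}(\buh_0)\eqdefa(1+m^2+\nu_\h m)\,G^2\with G\eqdefa\exp\bigl(C_\delta(N^4+N^6)\bigr).
\end{equation}
Condition \eqref{condPZ} implies
$$
\mu^{-\f18}\|v_0\|_{\cB^{\f12,0}}\leq c_0\nu_\h\cA^{-1}\andf\beta\eqdefa\e^{1-\theta}\mu^{-\f\theta2}\leq c_0\nu_\h^2\cA^{-1}.
$$
Since $\mu\geq1$ and $0\leq\theta\leq\f12$, we have $(\e\mu^{-\f12})^{1-\theta}\leq\beta$, and so
$$
\e^{\f12}\mu^{-\f14}\leq\beta^{\f1{2(1-\theta)}}\leq\beta^{\f12}+\beta.
$$
Using \eqref{embed} and \eqref{defA}, we conclude that
\begin{align*}
G\mu^{-\f14}\bigl(\|v_0\|_{\dH^{\f12,0}}+\e^{\f12}m\bigr)
&\leq Cc_0\nu_\h\f G\cA+c_0^{\f12}\nu_\h\f{mG}{\cA^{\f12}}+c_0\nu_\h\f{\nu_\h mG}\cA\\
&\leq\bigl(Cc_0+c_0^{\f12}+c_0\bigr)\nu_\h.
\end{align*}
As $\nu_\h\mu^{\f14}=\nu_\h^{\f34}\nu_\v^{\f14}$, this gives \eqref{cond} when the universal constant $c_0$ is small enough. Theorem \ref{thmmain} now applies.
\end{proof}

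\end{document}
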